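\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LV}{\mathcal{L}_V}
\newcommand{\Lz}{\mathcal{L}_0}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Strichartz estimates from a radiation estimate]{Global-in-time Strichartz estimates on scattering manifolds from a radiation estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Zhang--Zheng theorem on global-in-time Strichartz estimates for $\Delta_g+V$ on a scattering manifold, where $V$ has inverse-square decay and the geodesic flow is nontrapping or mildly trapping. The proof rests on one radiation estimate for the resolvent, which comes from an integration by parts and is uniform down to zero energy. The extra decay of $V$ previously assumed in the trapped case is not needed.
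\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Strichartz estimates
\begin{equation}\label{Str}
\|e^{it\LV}u_0\|_{L^q(I;L^p(X^\circ))}\le C\|u_0\|_{L^2(X^\circ)},\qquad \LV=\Delta_g+V,
\end{equation}
on a scattering manifold $(X^\circ,g)$ of dimension $n\ge3$. Here $\Delta_g\ge0$ is the Laplacian, and $(q,p)$ is \emph{admissible}: $2\le q,p\le\infty$ and $2/q+n/p=n/2$.

For nontrapping metrics, Hassell--Tao--Wunsch \cite{HTW} treated bounded $I$ and $q>2$. Hassell--Zhang \cite{HZ} reached $I=\R$ and $q=2$, for potentials with cubic decay. For a thin hyperbolic trapped set, $V=0$ and $q>2$, the estimate is due to Burq--Guillarmou--Hassell \cite{BGH} on bounded intervals and to Bouclet--Mizutani \cite{BM} on $\R$. Zhang--Zheng \cite{ZZ} allowed inverse-square potentials in the nontrapping case, and slightly faster decaying ones in the trapped case. Our aim is a simpler proof of their results.

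The setting is that of Melrose \cite{Mel}. Let $X$ be a compact connected manifold with boundary $Y$, interior $X^\circ$ and boundary defining function $x$. Near $Y$ the metric is $g=dx^2/x^4+h(x)/x^2$, where $h(x)$ is a smooth family of metrics on $Y$. We put $r=1/x$ near $Y$, and extend $r$ to a smooth function $r\ge1$ on $X^\circ$. The real potential $V$ satisfies
\begin{gather}
V\in x^2C^\infty(X),\label{A1}\\
\Delta_{h(0)}+(n-2)^2/4+V_0\ge\nu^2>0\ \text{ on }L^2(Y),\qquad V_0=(x^{-2}V)|_Y,\label{A2}\\
\LV\text{ has no eigenvalue in }(-\infty,0]\text{ and no zero resonance.}\label{A3}
\end{gather}
Since $V\to0$ at infinity, \eqref{A3} gives $\LV\ge0$. At zero energy we only use that $\LV u=0$ and $u/r\in L^2$ imply $u=0$. (Such a $u$ is $O(r^{1-n/2})$ by elliptic estimates on dyadic annuli, so if nonzero it is an eigenfunction or a resonant state.) We call $g$ \emph{nontrapping} if all geodesics tend to $Y$ in both directions. We call it \emph{mildly trapping} if it satisfies assumptions (A1)--(A4) of \cite{BGH}. Under those assumptions the trapped set lies over a geodesically convex region of negative curvature, and its topological pressure satisfies $P(1/2)<0$.

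We prove the following two theorems.

\begin{theorem}\label{thm}
Let $n\ge3$ and assume \eqref{A1}--\eqref{A3}.

(i) If $g$ is nontrapping, \eqref{Str} holds with $I=\R$ for every admissible pair.

(ii) If $g$ is mildly trapping, \eqref{Str} holds with $I=\R$ for every admissible pair with $q>2$.
\end{theorem}

\begin{theorem}\label{thm-in}
In case (i), for all admissible $(q,p)$ and $(\tilde q,\tilde p)$,
\[
\Big\|\int_0^te^{i(t-s)\LV}F(s)\,ds\Big\|_{L^q(\R;L^p)}\le C\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'})}.
\]
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{ZZ}, except that part (ii) is stated there for $V=O(r^{-2-\epsilon})$.
\end{remark}

As in \cite{ZZ}, we treat $V$ by the perturbation scheme of Rodnianski--Schlag \cite{RS}, starting from \cite{HZ}, \cite{BGH} and the high energy resolvent bounds for $V=0$. These inputs are stated in Section 2 and are not reproved. The rest of the argument in \cite{ZZ} uses a dyadic decomposition of low energies, Mourre theory with the commutator estimates of Vasy--Wunsch \cite{VW}, a Lorentz space refinement of \cite{HZ}, Littlewood--Paley theory, and Strichartz estimates on logarithmic time scales. We use none of these, nor the results of \cite{BM}. Instead we bound $\nabla(e^{-ikr}u)$ in $L^2$, where $u$ solves the resolvent equation at energy $k^2$. This one bound is used three times.
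\begin{itemize}
\item It controls $u/r$ at all bounded energies, which gives local smoothing.
\item It says that $u$ has essentially positive radial frequency. A Hilbert transform in $r$ then replaces the Christ--Kiselev lemma at $q=2$.
\item It controls an angular derivative. This lets us move thin sectors of the end to nontrapping manifolds.
\end{itemize}

The multiplier behind the bound goes back to Ikebe--Sait\=o \cite{IkS}, and the compactness argument that follows it is the classical one of Eidus. Scale-invariant versions for critical potentials on $\R^n$ are in \cite{BPST,BVZ,BM1}, and radiation bounds on manifolds at positive energy are in \cite{IS2}. For other approaches to low energy on scattering manifolds see \cite{BR,Va}. Incoming/outgoing decompositions are used for Strichartz estimates in \cite{Ta,HZ}, and thin sectors with angular smoothing in \cite{HTW}. Gluing by local smoothing and the Christ--Kiselev lemma comes from \cite{ST,BGH}; see also \cite{Zh}.

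We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the functions and of the spectral parameter. The norm and inner product of $L^2(X^\circ)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_K$ is the norm of $L^2(K)$. The letter $K$ denotes a compact subset of $X^\circ$ which may grow from line to line. We put $2^*=2n/(n-2)$ and $L^qL^p=L^q(\R;L^p)$.

Section 2 contains preliminaries. Sections 3 and 4 prove the two parts of Theorem \ref{thm}, and Section 5 proves Theorem \ref{thm-in}. The appendix recalls Kato's smoothing argument.

\section{Preliminaries: the end and the operator $\Lz$}

On the end $\{r>r_0\}\cong(r_0,\infty)\times Y$ we have $g=dr^2+r^2h(1/r)$, and
\begin{equation}\label{hess}
\Hess(r^2/2)=g-\tfrac12r^2\,x\partial_xh.
\end{equation}
Together with \eqref{A1} this gives, on all of $X^\circ$,
\begin{equation}\label{geom}
\begin{gathered}
\Hess(r^2/2)=g+O(r^{-1}),\qquad |\nabla\dv(r\nabla r)|=O(r^{-2}),\\
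\nabla r\cdot\nabla(rV)=-V+O(r^{-3}).
\end{gathered}
\end{equation}
Fix real $\varphi_j\in C_c^\infty(X^\circ)$, $j\ge0$, with $\sum\varphi_j^2=1$. For $j\ge1$ we take $\varphi_j=\varphi_j(r)$ supported in $2^jr_0\le r\le2^{j+2}r_0$, with $|\varphi_j'|\lesssim2^{-j}$. Put
\[
\|w\|_E^2=\|\nabla w\|^2+\|w/r\|^2,\qquad Q(w)=\int|\nabla w|^2+V|w|^2\ge0 .
\]
Then $\sum\|\varphi_jw\|_E^2\lesssim\|w\|_E^2$. The rescaled Sobolev inequality on each annulus gives
\begin{equation}\label{sob}
\|w\|_{L^{2^*}}^2\le\sum\|\varphi_jw\|_{L^{2^*}}^2\lesssim\|w\|_E^2.
\end{equation}
For real $\chi$ we have the identity
\begin{equation}\label{ims}
\re\langle\LV w,\chi^2w\rangle=Q(\chi w)-\|w\nabla\chi\|^2 .
\end{equation}
Taking $\chi=\chi_1(r/\rho)$ with $\chi_1$ a cutoff and $\rho\to\infty$, we see that a harmonic function with $w/r\in L^2$ is constant, hence zero. So $V=0$ satisfies \eqref{A1}--\eqref{A3}.

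Throughout, the spectral parameter is
\[
\sigma=\lambda+i\eta,\quad 0<|\eta|\le1,\qquad k=\max(\lambda,0)^{1/2},\qquad R(\sigma)=(\LV-\sigma)^{-1}.
\]
If $f\in C_c^\infty$, then $u=R(\sigma)f$ and its derivatives decay rapidly, because $\eta\ne0$. This justifies the integrations by parts below. By \eqref{ims}, for each real $\chi\in C_c^\infty$,
\begin{equation}\label{cacc}
\|\chi\nabla u\|\lesssim\|f\|+(1+k)\|u\|_{\supp\chi}.
\end{equation}

\begin{lemma}\label{coer}
For smooth rapidly decaying $w$, $\ \|w\|_E^2\lesssim Q(w)+\|w\|_K^2$.
\end{lemma}

\begin{proof}
Suppose first that $w$ is supported in $\{r>\rho\}$. Let $Q_c$ be the form of the exact cone $dr^2+r^2h(0)$ with potential $V_0/r^2$. On that cone, Hardy's inequality in $r$ and \eqref{A2} give $Q_c(w)\ge\nu^2\|w/r\|^2$. As $V_0$ is bounded, $Q_c(w)\gtrsim\|w\|_E^2$. Since $Q(w)-Q_c(w)=O(\rho^{-1})\|w\|_E^2$, we get $Q(w)\gtrsim\|w\|_E^2$ for $\rho$ large. For general $w$, write $1=\chi_1^2+\chi_2^2$ with $\chi_1\in C_c^\infty$ and $\chi_2$ supported in $\{r>\rho\}$, and add the two identities \eqref{ims}.
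\end{proof}

We quote the following results. Below, $R_0$ is the resolvent of $\Lz=\Delta_g$.

\begin{theorem}\label{known}
(a) \cite[Theorems 1.1, 1.2]{HZ} If $g$ is nontrapping, the conclusions of Theorems \ref{thm}(i) and \ref{thm-in} hold for $V=0$.

(b) \cite{BGH} If $g$ is mildly trapping, \eqref{Str} holds for $V=0$, $I=(0,1)$ and admissible pairs with $q>2$.

(c) For large $\lambda$, the $L^2$ operator norm of $r^{-1}R_0(\sigma)r^{-1}$ is $O(k^{-1})$ if $g$ is nontrapping \cite{VZ}, and $O(k^{-1}\log k)$ if $g$ is mildly trapping \cite{Da}. In the latter case there is $r_1$ such that $1_{r>r_1}r^{-1}R_0(\sigma)r^{-1}1_{r>r_1}$ has norm $O(k^{-1})$ \cite{CV} (see also \cite[Section 4]{Da}).

(d) \cite{Mel,IS} Under \eqref{A1}, $\LV$ has no positive eigenvalue.
\end{theorem}

We also use the Christ--Kiselev lemma \cite{CK}: if $F\mapsto\int T(t,s)F(s)\,ds$ is bounded from $L^a(I;B_1)$ to $L^b(I;B_2)$, with $B_1,B_2$ Banach spaces and $a<b$, then so is the integral restricted to $s<t$. Finally, set
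\[
\cN^+F(t)=\int_{-\infty}^te^{i(t-s)\LV}F(s)\,ds,\qquad
\cN^-F(t)=-\int_t^\infty e^{i(t-s)\LV}F(s)\,ds,
\]
and write $\cN_0^\pm$ when $V=0$.

\section{Strichartz estimates in the nontrapping case}

We state two propositions, deduce Theorem \ref{thm}(i), and then prove them. The first covers both geometries. In the nontrapping case put $\Omega=X^\circ$ and $\zeta=1$. In the mildly trapping case put $\Omega=\{r>r_1\}$, and fix a real $\zeta\in C^\infty(X)$ that vanishes near $X^\circ\setminus\Omega$ and equals $1$ near $Y$.

\begin{proposition}[Resolvent and radiation estimates]\label{res}
Let $f\in C_c^\infty(X^\circ)$ and $u=R(\sigma)f$ with $\pm\eta>0$. Then
\begin{equation}\label{res1}
\|u/r\|\lesssim\|rf\|.
\end{equation}
If $f$ is supported in $\Omega$, then also
\begin{equation}\label{res2}
(1+k)\|u/r\|_\Omega+\|e^{\mp ikr}\zeta u\|_E\lesssim\|rf\|.
\end{equation}
\end{proposition}

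By Lemma \ref{kato} in the appendix, \eqref{res1} implies the local smoothing estimates
\begin{equation}\label{smooth}
\|r^{-1}e^{it\LV}u_0\|_{L^2L^2}\lesssim\|u_0\|,\qquad
\Big\|\int_\R e^{-is\LV}F(s)\,ds\Big\|\lesssim\|rF\|_{L^2L^2}.
\end{equation}

\begin{proposition}[Retarded endpoint estimate]\label{ret}
Let $g$ be nontrapping. If \eqref{Str} holds for $\LV$ with $I=\R$ and $(q,p)=(2,2^*)$, then
\[
\|\cN^\pm F\|_{L^2L^{2^*}}\lesssim\|rF\|_{L^2L^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}(i)]
Let $u=e^{it\LV}u_0$. For $t>0$, Duhamel's formula reads
\[
u=e^{it\Lz}u_0+i\cN_0^+(1_{t>0}Vu).
\]
By Theorem \ref{known}(a), Proposition \ref{ret} applies to $V=0$. With \eqref{smooth} it gives
\[
\|u\|_{L^2(\R_+;L^{2^*})}\lesssim\|u_0\|+\|rVu\|_{L^2L^2}\lesssim\|u_0\|.
\]
Negative times follow by complex conjugation. The other pairs follow from H\"older's inequality and $\|u(t)\|=\|u_0\|$.
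\end{proof}

The main step is the next lemma. It needs no assumption on the geodesic flow.

\begin{lemma}\label{mult}
There is a compact set $K$ such that, for $f\in C_c^\infty$, $\pm\eta>0$ and $u=R(\sigma)f$,
\[
\|e^{\mp ikr}u\|_E\lesssim\|rf\|+(1+k)\|u\|_K .
\]
\end{lemma}

\begin{proof}
By complex conjugation we may take $\eta>0$. Put $v=e^{-ikr}u$, $a=\|rf\|$ and $N=\|v\|_E$. From $\langle f,u\rangle=Q(u)-\sigma\|u\|^2$ we get
\[
\eta\|u\|^2\le aN,\qquad Q(u)\le\lambda\|u\|^2+aN.
\]
If $\lambda\le\eta$, Lemma \ref{coer} gives $N^2\lesssim\|u\|_E^2+k^2\|u\|^2\lesssim aN+\|u\|_K^2$, and we are done.

Let $\lambda>\eta$ and $\epsilon=\eta/(2k)$. Then $\epsilon^2\le\eta$, so $\epsilon\le1$ and $\epsilon\|v\|\le(aN)^{1/2}$. Put
\[
B=\nabla r\cdot\nabla+\tfrac12\dv\nabla r,\qquad b=1-|\nabla r|^2\in C_c^\infty .
\]
The operator $B$ is antisymmetric, so for real $\phi$
\begin{equation}\label{anti}
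\re\langle\phi v,Bv\rangle=-\tfrac12\int(\nabla r\cdot\nabla\phi)|v|^2 .
\end{equation}
The equation for $v$ is
\[
\LV v-2ik(B+\epsilon)v=e^{-ikr}f+k^2bv .
\]
Pair it with $r(B+\epsilon)v$ and take real parts. The second term on the left drops out, leaving
\begin{equation}\label{id}
\re\langle\LV v,rBv\rangle+\epsilon\re\langle\LV v,rv\rangle
=\re\langle e^{-ikr}f+k^2bv,\,r(B+\epsilon)v\rangle .
\end{equation}
We have $\|Bv\|\lesssim N$. Using \eqref{anti} with $\phi=rb$, the right side is at most
\[
C\big(aN+a(aN)^{1/2}+k^2\|v\|_K^2\big).
\]
By \eqref{ims} with $\chi=r^{1/2}$, and since $Q\ge0$,
\[
\epsilon\re\langle\LV v,rv\rangle\ge-C\epsilon\|v\|\,\|v/r\|\ge-C(aN)^{1/2}N .
\]
For the first term of \eqref{id}, write $rB=r\nabla r\cdot\nabla+m$ with $m=\frac12(\dv(r\nabla r)-|\nabla r|^2)$. Integration by parts gives
\[
\re\langle\Delta_gv,rBv\rangle=\int\Hess(r^2/2)(\nabla v,\nabla\bar v)-\tfrac12|\nabla r|^2|\nabla v|^2+\re(\bar v\,\nabla m\cdot\nabla v).
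\]
The potential term is given by \eqref{anti} with $\phi=rV$. Hence, by \eqref{geom},
\[
\re\langle\LV v,rBv\rangle=\tfrac12Q(v)+O(J),\qquad J=\int r^{-1}\big(|\nabla v|^2+r^{-2}|v|^2\big).
\]
Combining these bounds with Lemma \ref{coer}, we obtain
\[
N^2\lesssim aN+a^{3/2}N^{1/2}+a^{1/2}N^{3/2}+(1+k^2)\|u\|_K^2+J .
\]
The part of $J$ over $\{r>\rho\}$ is at most $N^2/\rho$, and is absorbed for a large fixed $\rho$. By \eqref{cacc}, the remaining part is $O(a^2+(1+k^2)\|u\|_K^2)$. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
Again take $\eta>0$. We first bound $T=r^{-1}R(\sigma)r^{-1}$ by showing that
\begin{equation}\label{T}
\|T\|+(1+k)\|1_\Omega T1_\Omega\|\lesssim1 .
\end{equation}
For $\lambda\le-1$ this follows from $\LV\ge0$. For large $\lambda$, put $T_0=r^{-1}R_0(\sigma)r^{-1}$, so that $T=T_0-T_0(r^2V)T$. By Theorem \ref{known}(c), $\|T_0\|$ is small. Hence $\|T\|\le2\|T_0\|$ and $\|T-T_0\|\lesssim\|T_0\|^2\lesssim k^{-1}$, and \eqref{T} follows from Theorem \ref{known}(c).

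For bounded $\lambda$ it suffices, by Lemma \ref{mult}, to show that $\|u\|_K\lesssim\|rf\|$. If this fails, there are $\sigma_j\to\sigma_\infty$ and $u_j=R(\sigma_j)f_j$ with $\|u_j\|_K=1$ and $\|rf_j\|\to0$. Then $\sigma_\infty$ lies in the spectrum, so $\sigma_\infty=k^2$ with $k\ge0$. By Lemma \ref{mult}, $\|e^{-ik_jr}u_j\|_E$ is bounded. So a subsequence converges in $L^2_{\rm loc}$ to some $u=e^{ikr}v$ with
\[
\|u\|_K=1,\qquad \LV u=k^2u,\qquad \|v\|_E<\infty .
\]
If $k=0$, this contradicts \eqref{A3}. If $k>0$, Green's formula gives $\im\int_{r=\rho}\bar u\,\partial_ru=0$ for $\rho>r_0$, that is,
\[
k\int_{r=\rho}|v|^2=-\im\int_{r=\rho}\bar v\,\partial_rv .
\]
Thus $k^2\int_{r=\rho}|v|^2\le\int_{r=\rho}|\partial_rv|^2$. Integrating in $\rho$ gives $u\in L^2$, contrary to Theorem \ref{known}(d).

This proves \eqref{T}, and with it \eqref{res1} and the first bound in \eqref{res2}. For the second bound, apply Lemma \ref{mult} to $\zeta u=R(\sigma)(\zeta f+[\Delta_g,\zeta]u)$. The commutator has compact support in $\Omega$, so by \eqref{cacc}
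\[
\|e^{-ikr}\zeta u\|_E\lesssim\|rf\|+(1+k)\|u/r\|_\Omega\lesssim\|rf\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ret}]
On $\R\times Y$, let $P_\pm$ be the Fourier multiplier $1_{\pm\xi>0}$ in the variable $r$. Put
\[
\Pi_+=\sum_{j\ge1}\varphi_jP_+\varphi_j,\qquad
\Pi_-=\mathrm{Id}-\Pi_+=\varphi_0^2+\sum_{j\ge1}\varphi_jP_-\varphi_j .
\]
On $\supp\varphi_j$, the metric $g$ is uniformly comparable to the product metric $dr^2+4^jh(0)$. The supports have bounded overlap, so $\Pi_\pm$ are bounded on $L^2$ and $L^{2^*}$ by M.~Riesz's theorem.

Let $w=\varphi_je^{\pm ikr}v$ with $j\ge1$. Since $|\xi|\le|\xi\mp k|$ when $\mp\xi>0$, Plancherel's theorem on $\R\times Y$ gives, in the norm of $L^2(\R\times Y)$,
\[
\|\partial_rP_\mp w\|\le\|(\partial_r\mp ik)w\|=\|\partial_r(\varphi_jv)\| .
\]
Derivatives along $Y$ commute with $P_\mp$ and with $e^{\pm ikr}$. Therefore $\|\varphi_jP_\mp w\|_E\lesssim\|\varphi_jv\|_E$. Summing the squares, and estimating the term with $\varphi_0$ directly, we get
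\[
\|\Pi_\mp(e^{\pm ikr}v)\|_E\lesssim\|v\|_E+k\|v/r\| .
\]
By \eqref{res2}, $\|\Pi_\pm R(\lambda\mp i\eta)f\|_E\lesssim\|rf\|$ for $0<\eta\le1$. Lemma \ref{kato} and \eqref{sob} then give
\[
\|\Pi_\pm\cN^\pm F\|_{L^2L^{2^*}}\lesssim\|rF\|_{L^2L^2}.
\]
The function $U=(\cN^+-\cN^-)F=e^{it\LV}\int_\R e^{-is\LV}F(s)\,ds$ obeys the same bound, by the hypothesis and \eqref{smooth}. It remains to write
\[
\cN^+F=\Pi_+\cN^+F+\Pi_-\cN^-F+\Pi_-U,\qquad \cN^-F=\cN^+F-U.\qedhere
\]
\end{proof}

\section{Strichartz estimates in the presence of mild trapping}

We cut the solution with a partition of unity that is smooth on the compact manifold $X$. The resulting commutators cost one angular derivative, which we share between a smoothing estimate and its dual.

On the end, let $\nabla_\theta$ be the part of the gradient tangent to the level sets of $r$. Let $\cH^1$ be the completion of $C_c^\infty$ for
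\[
\|w\|_{\cH^1}^2=\|w\|^2+\|\nabla w\|^2+\|r\nabla_\theta w\|_{\{r>r_0\}}^2 .
\]
Let $\cH^0=L^2$, let $\cH^{-1}$ be the dual of $\cH^1$, and define the mutually dual spaces $\cH^{\pm1/2}$ by complex interpolation.

\begin{lemma}\label{half}
In both geometries,
\begin{gather*}
\|r^{-1}\zeta e^{it\LV}u_0\|_{L^2\cH^{1/2}}\lesssim\|u_0\|,\\
\Big\|\int_\R e^{-is\LV}r^{-1}\zeta G(s)\,ds\Big\|\lesssim\|G\|_{L^2\cH^{-1/2}} .
\end{gather*}
\end{lemma}

\begin{proof}
If $w=r^{-1}e^{\pm ikr}v$, then $\|w\|_{\cH^1}\lesssim\|v\|_E+k\|v/r\|$. So by \eqref{res2}, $S(\sigma)=r^{-1}\zeta R(\sigma)\zeta r^{-1}$ is uniformly bounded from $\cH^0$ to $\cH^1$. Since $S(\sigma)^*=S(\bar\sigma)$, it is also uniformly bounded from $\cH^{-1}$ to $\cH^0$, hence from $\cH^{-1/2}$ to $\cH^{1/2}$. Apply Lemma \ref{kato}.
\end{proof}

\begin{lemma}\label{model}
Each $y_0\in Y$ has a neighbourhood in $X$ on which $g$ coincides, in suitable coordinates $(r,y)$, with a nontrapping scattering metric $\tilde g=dr^2+r^2\tilde h(1/r)$ on $\R^n$.
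\end{lemma}

\begin{proof}
Choose coordinates $y$ centred at $y_0$ on $Y$, and at some point of $S^{n-1}$, so that $h(0)$ and the round metric $h_S$ agree at $y=0$. Let $\psi\in C_c^\infty(\R^n)$ equal $1$ near $0$, and put
\[
\tilde h=h_S+\psi(x/\delta,y/\delta)\,(h(x)-h_S).
\]
Both $\tilde h-h_S$ and $x\partial_x\tilde h$ are $O(\delta)$. For small $\delta$, $\tilde g$ is therefore a scattering metric, Euclidean near the origin, and $\Hess(r^2/2)\ge\tilde g/2$ by \eqref{hess}. So $r\to\infty$ at both ends of every geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
Let $2<q<\infty$, $u_0\in C_c^\infty$ and $u=e^{it\LV}u_0$. For an interval $I$ put
\[
c(I)^2=\int_I\|u/r\|^2+\|r^{-1}\zeta u\|_{\cH^{1/2}}^2\,dt .
\]
By \eqref{smooth} and Lemma \ref{half}, $c(\R)\lesssim\|u_0\|$.

Take a finite partition of unity $1=\chi_0+\sum_{l\ge1}\chi_l$ in $C^\infty(X)$. We require that $\chi_0\in C_c^\infty(X^\circ)$, and that each $\chi_l$, $l\ge1$, be supported in a neighbourhood from Lemma \ref{model} on which $\zeta=1$. Then $\zeta=1$ near $\supp\nabla\chi_0$ as well. Let $M_0=(X^\circ,g)$, and for $l\ge1$ let $M_l=(\R^n,\tilde g)$ be the corresponding model. Let $\Delta_l$ be the Laplacian of $M_l$. We regard $\chi_lu$ as a function on $M_l$. It solves
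\begin{equation}\label{cut}
(\partial_t-i\Delta_l)(\chi_lu)=i\chi_lVu-ir^{-1}D_l(r^{-1}\zeta u),\qquad D_l=r[\Delta_g,\chi_l]r .
\end{equation}
Because $\chi_l\in C^\infty(X)$, on the end we have $\partial_r\chi_l=O(r^{-2})$, $\nabla_\theta\chi_l=O(r^{-1})$ and $\Delta_g\chi_l=O(r^{-2})$. Thus
\[
|D_lw|\lesssim|w|+|\partial_rw|+r|\nabla_\theta w| .
\]
The coefficients of $D_l$ are supported in the common part of $M_0$ and $M_l$. So $D_l$ maps $\cH^1(M_0)$ to $\cH^0(M_l)$, and $\cH^1(M_l)$ to $\cH^0(M_0)$. It is antisymmetric, so by duality it also maps $\cH^0(M_0)$ to $\cH^{-1}(M_l)$. By interpolation,
\begin{equation}\label{D}
D_l:\cH^{1/2}(M_0)\to\cH^{-1/2}(M_l).
\end{equation}

Now suppose that $e^{it\Delta_l}$ satisfies \eqref{Str} on $I$, and that $(\partial_t-i\Delta_l)w=r^{-1}(G_0+\zeta G_1)$ on $I\times M_l$, with $\zeta=1$ if $l\ge1$. Apply the dual estimates in \eqref{smooth} and Lemma \ref{half} to $\Delta_l$. Since $q>2$, Duhamel's formula and the Christ--Kiselev lemma give, for $t_0\in I$,
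\begin{equation}\label{duh}
\|w\|_{L^q(I;L^p)}\lesssim\|w(t_0)\|+\|G_0\|_{L^2(I;L^2)}+\|G_1\|_{L^2(I;\cH^{-1/2})} .
\end{equation}

For $l\ge1$, Theorem \ref{known}(a) allows $I=\R$. Then \eqref{cut}--\eqref{duh} give
\[
\|\chi_lu\|_{L^qL^p}\lesssim\|u_0\|+c(\R)\lesssim\|u_0\| .
\]

For $l=0$, Theorem \ref{known}(b) and unitarity allow $I_j=[j-1,j+1]$, uniformly in $j\in\mathbb Z$. Take $\beta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Apply \eqref{duh} to $w=\beta(t-j)\chi_0u$ with $t_0=j-1$. The additional source $\beta'(t-j)\chi_0u$ has compact support in space, so it can be included in $r^{-1}G_0$. We obtain $\|\chi_0u\|_{L^q([j-1/2,j+1/2];L^p)}\lesssim c(I_j)$. As $q\ge2$,
\[
\|\chi_0u\|_{L^qL^p}^2\lesssim\sum_jc(I_j)^2=2c(\R)^2\lesssim\|u_0\|^2 .
\]
Summing over $l$ proves \eqref{Str} for $u_0\in C_c^\infty$, and the general case follows by density. The case $q=\infty$ is unitarity.
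\end{proof}

\section{The inhomogeneous estimate}

We prove Theorem \ref{thm-in}. By time reversal it suffices to bound $\cN^+$. Unless $q=\tilde q=2$ we have $\tilde q'<q$, and the bound follows from Theorem \ref{thm}(i), its dual and the Christ--Kiselev lemma.

Let $q=\tilde q=2$. By Theorem \ref{thm}(i), Proposition \ref{ret} now applies to $\LV$ itself. The adjoint of $\cN^-$ is $-\cN^+$, so
\[
\|r^{-1}\cN^+F\|_{L^2L^2}\lesssim\|F\|_{L^2L^{(2^*)'}} .
\]
By Duhamel's formula, $\cN^+F=\cN_0^+F+i\cN_0^+(V\cN^+F)$. We bound the first term by Theorem \ref{known}(a) and the second by Proposition \ref{ret} for $V=0$:
\[
\|\cN^+F\|_{L^2L^{2^*}}\lesssim\|F\|_{L^2L^{(2^*)'}}+\|rV\cN^+F\|_{L^2L^2}\lesssim\|F\|_{L^2L^{(2^*)'}}.\qed
\]

\section{Appendix: Kato's smoothing argument}

The following lemma is due to Kato \cite{Ka}. In it, $\mathcal A$ and $\mathcal B$ are among the Hilbert spaces $L^2$, $E$, $\cH^{\pm1/2}$, the operator $A$ is bounded on $L^2$, and $\omega$ is a bounded real smooth function.

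\begin{lemma}\label{kato}
Fix a sign. If $\|AR(\lambda\mp i\eta)\omega f\|_{\mathcal A}\lesssim\|f\|_{\mathcal B}$ for all $f\in C_c^\infty$, $\lambda\in\R$ and $0<\eta\le1$, then
\[
\|A\cN^\pm\omega F\|_{L^2\mathcal A}\lesssim\|F\|_{L^2\mathcal B}.
\]
If this holds for both signs with $A=\omega$ and $\mathcal B=\mathcal A^*$, then
\[
\Big\|\int_\R e^{-is\LV}\omega F(s)\,ds\Big\|\lesssim\|F\|_{L^2\mathcal A^*},\qquad
\|\omega e^{it\LV}u_0\|_{L^2\mathcal A}\lesssim\|u_0\| .
\]
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty(\R\times X^\circ)$. The Fourier transform in $t$ of $e^{\mp\eta t}\cN^\pm\omega F$ is $iR(\lambda\mp i\eta)\omega$ applied to that of $e^{\mp\eta t}F$. Plancherel's theorem, and Fatou's lemma as $\eta\to0$, give the first bound. The second follows from
\[
\Big\|\int_\R e^{-is\LV}\omega F(s)\,ds\Big\|^2=\int_\R\langle\omega(\cN^+-\cN^-)\omega F,F\rangle\,dt,
\]
and the third is its dual.
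\end{proof}

\end{document}
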